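# Harmonic metrics on nilpotent Higgs bundles over open Riemann surfaces: beyond one Jordan block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Li proved that if a generically regular nilpotent Higgs bundle on an open hyperbolic surface has a harmonic metric, then its graded Higgs bundle has a diagonal harmonic metric. We determine all Jordan types for which this implication holds on the disc. It holds exactly when all Jordan blocks have the same size, or all have size at most two. For equal blocks we also give a necessary and sufficient condition for the graded bundle to have a harmonic metric. The condition involves only the determinants of the components of the Higgs field, and it is valid on a large class of surfaces. As an application, we extend Kraus's Bergman space criterion from rank two to square-zero Higgs fields of any rank.

## 1. Introduction

Let $X$ be a non-compact Riemann surface with a complete conformal metric $g$ of curvature $-1$ and Laplacian $\Delta$. Let $(E,\theta)$ be a nilpotent Higgs bundle on $X$ with $\theta\ne0$. Its *type* is the partition given by the Jordan form of $\theta$ at a generic point. Let $m$ be the largest part, and put
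$$G_i=\ker\theta^{m-i},\qquad E_i=G_{i-1}/G_i,\qquad \gamma_i:E_i\to E_{i+1}\otimes K_X,$$
where $\gamma_i$ is induced by $\theta$. The graded Higgs bundle is $\operatorname{Gr}E=(\bigoplus E_i,\sum\gamma_i)$.

A graded Higgs bundle of this form is called a *chain*, and a *line chain* if all $E_i$ have rank one. A *Hodge metric* on a chain is a harmonic metric for which the $E_i$ are mutually orthogonal. It makes the chain a polarized complex variation of Hodge structure.

### Known results

The strongest previous result I know on passing from $E$ to $\operatorname{Gr}E$ concerns a single Jordan block.

**Theorem (Dai–Li [DL]).** *If $(E,\theta)$ has type $(m)$ and admits a harmonic metric, then $\operatorname{Gr}E$ admits a Hodge metric with the same determinant. It can be chosen to maximize every $\det h|_{G_i}$ among harmonic metrics $h$ on $E$ or $\operatorname{Gr}E$ with that determinant.*

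For line chains on the disc $\mathbb D$, Kraus [Kr] characterized the existence of a Hodge metric when $m=2$. Li and Mochizuki [LM] gave a sufficient condition and a different necessary condition for general $m$.

The proof in [DL] uses the fact that Hitchin's equation for a line chain is a scalar Toda system, so that a subsolution yields a solution. When the $E_i$ have higher rank, that argument controls only determinants and produces no metric on $E_i$.

### New results

For $u=(u_1,\dots,u_{m-1})$ put $(\mathsf Cu)_i=2u_i-u_{i-1}-u_{i+1}$, with $u_0=u_m=0$. Let $D=(D_1,\dots,D_{m-1})$ be effective divisors with real coefficients, viewed as sums of Dirac masses. A *weight* for $D$ is a tuple of continuous functions $k_i\ge0$ with $\Delta\log k_i=4\pi D_i-2$. Call $D$ *admissible* if the system
$$\Delta u_i=k_i\,e^{(\mathsf Cu)_i},\qquad 1\le i\le m-1,\tag{T}$$
has a solution on $X$. This does not depend on the weight, since changing the weight shifts $u$ by harmonic functions.

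A closed discrete set $Z\subset X$ satisfies **(U)** if $X$ has a Green function $\Gamma$ and there are $\rho>0$ and $M<\infty$ such that
$$\operatorname{inj}(x)>10\rho,\qquad \iint_{B(x,5\rho)^2}\Gamma\le M\qquad\text{for all }x\in Z.$$
Every closed discrete set satisfies (U) in each of the following cases:

- $X=\mathbb D$.
- $X$ has positive injectivity radius and the bottom $\lambda_0$ of its spectrum is positive. The integral is then at most $\operatorname{area}B(x,5\rho)/\lambda_0$.
- $X$ is a Galois cover of a compact surface and has a Green function.

**Theorem A.** *Let $(E,\theta)$ have type $(m^r)$, that is, $r$ blocks of size $m\ge2$. Put $D_i=\frac1r\operatorname{div}\det\gamma_i$ and $Z=\bigcup\operatorname{supp}D_i$. Assume that $r=1$ or that $Z$ satisfies (U). Consider the statements:*

- (a) *$E$ has a harmonic metric;*
- (b) *$\operatorname{Gr}E$ has a harmonic metric;*
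- (c) *$\operatorname{Gr}E$ has a Hodge metric;*
- (d) *$D$ is admissible.*

*Then* (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c) $\Leftrightarrow$ (d).

*If* (d) *holds, every flat metric on $\det E$ is the determinant of a Hodge metric $h_*$ on $\operatorname{Gr}E$ such that*
$$\det h_*|_{G_i}\ \ge\ c\,\det h|_{G_i}\qquad(1\le i\le m-1)\tag{1}$$
*for all harmonic metrics $h$ on $E$ or $\operatorname{Gr}E$ with that determinant. Here $c=1$ if $r=1$, and in general $c>0$ depends only on $m,r,\rho,M$.*

The case $r=1$ recovers the Dai–Li theorem stated above. No assumption is made on the multiplicities or the separation of the zeros of $\det\gamma_i$.

**Theorem B.** *Let $\lambda$ be a partition with largest part $m\ge2$. The following are equivalent.*

1. *For every Higgs bundle of type $\lambda$ on $\mathbb D$ that has a harmonic metric, $\operatorname{Gr}E$ has a Hodge metric.*
2. *All parts of $\lambda$ are equal, or $m=2$.*

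Let $A^p_1$ be the space of holomorphic functions $F$ on $\mathbb D$ with $\int|F|^p(1-|z|^2)\,dx\,dy<\infty$.

**Corollary C.** *Let $N$ be a holomorphic $n\times n$ matrix on $\mathbb D$ with $N^2=0$ and generic rank $r\ge1$. Then $(\mathcal O^n,N\,dz)$ has a harmonic metric if and only if the common zero divisor of the $r\times r$ minors of $N$ is the zero divisor of a function in $A_1^{2/r}$.*

Theorem A is also sharp in two other respects.

**Proposition D.**

1. *For all $m,r\ge2$ there is a chain of type $(m^r)$ on $\mathbb D$ that has Hodge metrics, but has no harmonic metric $h_*$ satisfying (1) with $c=1$.*
2. *The implication* (c) $\Rightarrow$ (a) *fails for type $(3)$ on $\mathbb D$. Thus the converse of the Dai–Li theorem is false.*

I do not know whether (U) can be dropped when $r\ge2$. Without it, (a) still implies (d), and Theorem A applies on the universal cover.

**Method.** At each point of $Z$ we degenerate the chain to a sum of line chains with almost equal vanishing orders. We then distribute these local summands among $r$ global line chains, so evenly that each satisfies its own Toda system. A small perturbation undoes the degenerations.

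Dividing a zero set into equal parts and smoothing it are ideas from Bergman space theory [Ho, Lu]. Our division uses an energy minimization in the spirit of Fekete points. Correcting an approximate solution by means of the Green function is standard; see [NR, LM].

## 2. Conventions and quoted facts

Write $g=g(z)|dz|^2$, so that $\Delta=4g(z)^{-1}\partial_z\partial_{\bar z}$. We normalize the squared norm of $dz$ to be $4/g(z)$, and the Green function by $-\Delta\Gamma(x,\cdot)=\delta_x$.

Since $X$ is open, holomorphic bundles on $X$ are trivial and their short exact sequences split. Holomorphic functions may have any prescribed divisor, or any prescribed finite jets on a closed discrete set. Fix a nowhere vanishing holomorphic one-form $\omega$ and a smooth function $\varphi$ with $\Delta\varphi=1$. Then $\Delta\log|\omega|^2=-2$.

Put $\nu_i=i(m-i)$. We have
$$(\mathsf C\nu)_i=2,\qquad (\mathsf C^{-1})_{ij}=\frac{\min(i,j)\,(m-\max(i,j))}{m}>0.$$

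For $\theta=N\,dz$ and a Hermitian metric $h$, let
$$\mathcal K(h)=4g(z)^{-1}\big(-\partial_{\bar z}(h^{-1}\partial_zh)+[N,N^{*h}]\big).$$
The metric is harmonic when $\mathcal K(h)=0$. We use the following facts.

**(F1)** On a relatively compact smooth domain there is a unique harmonic metric with given smooth boundary values ([Do]; [LM, §2.1]).

**(F2)** If $h'=hs$, then $\Delta\log\operatorname{tr}s\ge-|\mathcal K(h)|_h-|\mathcal K(h')|_{h'}$ ([Si, Lemma 3.1]).

**(F3)** Suppose harmonic metrics on an exhausting sequence of domains are locally uniformly equivalent to a fixed metric. Then a subsequence converges smoothly on compact sets to a harmonic metric ([LM, §2.2]).

**(F4)** If $\theta$ is nilpotent and $h$ is harmonic, then $|\theta|_h$ is bounded by a constant depending only on the rank ([Li]; see also [DL, §1]).

**(F5)** If $h$ is harmonic, then $\log\det h$ is harmonic. If $F$ is a $\theta$-invariant subbundle, then $\Delta\log\det h|_F\ge|\theta_F|^2$, where $\theta_F$ is the block $F^\perp\to F\otimes K_X$ of $\theta$. Determinants are taken in holomorphic frames. This is the Chern–Weil formula; see [DL, §3].

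## 3. The Toda system

A *subsolution* of (T) is a continuous $u$ with $\Delta u_i\ge k_ie^{(\mathsf Cu)_i}$ in the sense of distributions. For smooth weights, the existence statement below is due to Kalka–Yang [KY] when $m=2$ and to Dai–Li in general. Our weights are only Hölder continuous, so we include a proof.

**Lemma 1.** *If (T) has a subsolution, it has a solution $\hat u$ that dominates all subsolutions. For every solution $u$, the functions $q_i=k_ie^{(\mathsf Cu)_i}$ are bounded by a constant depending only on $m$.*

*Proof.* **A priori bound.** Let $u$ solve (T) on a domain $\Omega\subset X$, and put $Q=\sum q_i$. We have
$$\Delta\log q_i=(\mathsf Cq)_i-2+4\pi D_i.\tag{2}$$
Since $\mathsf C$ is positive definite, there is $c_m>0$ such that, away from the divisors,
$$\Delta\log Q\ge Q^{-1}\sum q_i\Delta\log q_i=Q^{-1}\langle q,\mathsf Cq\rangle-2\ge2c_mQ-2.$$
As $Q$ is continuous, the resulting inequality for $\log Q$ extends across the divisors. The Ahlfors–Schwarz lemma gives $c_mQg\le g_\Omega$, where $g_\Omega$ is the complete hyperbolic metric of $\Omega$. This proves the last assertion.

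It also bounds $u=\mathsf C^{-1}(\log q-\log k)$ locally from above away from the divisors, independently of $u$. Each $u_i$ is subharmonic, so such a bound holds on every compact subset of $\Omega$.

**Comparison.** Let $\Omega$ be relatively compact. Let $v$ be a subsolution and $u$ a solution, both continuous on $\overline\Omega$, with $w=v-u\le0$ on $\partial\Omega$. Suppose $\mu=\max_{i,x}w_i(x)/\nu_i>0$. Where the maximum is attained, $(\mathsf Cw)_i\ge2\mu>0$. So $w_i$ is subharmonic nearby, hence constant nearby. The set $\{w_i=\mu\nu_i\}$ is then open and closed in $\Omega$, contradicting the boundary condition. Thus $v\le u$.

**Existence.** Let $\Omega$ also be smooth. The constant tuple $L$ is a supersolution. For large $A$, the tuple $(\varphi-A\nu_i)_i$ is a smaller subsolution on $\overline\Omega$. The system is cooperative, so monotone iteration gives a solution with boundary value $L$.

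As $L\to\infty$, these solutions increase to a solution $u^\Omega$, by the a priori bound and elliptic estimates. It dominates every subsolution continuous on $\overline\Omega$. Along an exhaustion of $X$, the $u^\Omega$ therefore decrease and stay above every global subsolution. Their limit is $\hat u$. ∎

Now let $(E,\theta)$ have type $(m^r)$. Choose holomorphic frames of the $E_i$. Then
$$k_i=|\omega|^2\,|\det(\gamma_i/\omega)|^{2/r}$$
is a weight for $D_i=\frac1r\operatorname{div}\det\gamma_i$. A metric $h$ on $E$ or on $\operatorname{Gr}E$ induces subquotient metrics $h_{E_i}$. Put
$$w_i=\tfrac1r\log\det h_{E_i},\qquad u_i(h)=\sum_{j>i}w_j-\frac{m-i}{m}\sum_jw_j.$$
Since $(\mathsf Cu(h))_i=w_{i+1}-w_i$, we have
$$q_i(h):=|\det\gamma_i|_h^{2/r}=k_ie^{(\mathsf Cu(h))_i}.\tag{3}$$
In particular, the intrinsic functions $q_i(h)$ determine $u(h)$.

**Lemma 2.** (i) *If $h$ is harmonic, then $u(h)$ is a subsolution of (T).*

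(ii) *Let $u$ solve (T) for a weight $k$ of a tuple of integral divisors. Then there is a line chain with these divisors and a Hodge metric such that $|\gamma_i|^2=k_ie^{(\mathsf Cu)_i}$.*

*Proof.* (i) By (F5) and the arithmetic–geometric mean inequality, $\Delta u_i(h)\ge\frac1r|\gamma_i|_h^2\ge q_i(h)$.

(ii) Write $k_i=|\omega|^2|f_i|^2e^{H_i}$ with $f_i$ holomorphic and $H_i$ harmonic. Take $\gamma_i=f_i\omega$ and $h=\operatorname{diag}(e^{w_i})$, where $w_i=u_{i-1}-u_i+\sum_{j<i}H_j$. Then $|\gamma_i|^2=k_ie^{(\mathsf Cu)_i}$ and $\Delta w_i=|\gamma_{i-1}|^2-|\gamma_i|^2$. This is Hitchin's equation. ∎

## 4. Dividing a divisor evenly

Fix $\rho>0$. On the hyperbolic plane choose a smooth radial probability density $\sigma$ supported in the ball of radius $\rho$. Let $\kappa$ be the radial function supported in that ball with $\Delta\kappa=\sigma-\delta_0$. It is nonnegative, because $2\pi\sinh t\;\kappa'(t)=\int_{B(0,t)}\sigma-1\le0$.

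Convolution with $\sigma$ and $\kappa$ on the universal cover defines positive operators $S$ and $T$ on $X$. They are bounded on $L^\infty$ and satisfy
$$S1=1,\qquad \Delta T=T\Delta=S-I.$$
Call a signed divisor $\xi$ *$A$-small* if $S\xi=\Delta v$ for some $v$ with $|v|\le A$. Admissibility is stable under small changes.

**Lemma 3.** *Let $\hat u$ solve (T) for a weight $k$ of $D$. Let $D'$ be effective, and suppose $S(D_i'-D_i)=\Delta v_i$ with $|v_i|\le A$. Then*
$$k_i'=k_i\exp\big(4\pi v_i-4\pi T(D_i'-D_i)\big)\tag{4}$$
*is a weight for $D'$, and (T) with this weight has a solution $u'\ge\hat u-O(1)$. The constant depends only on $m,\rho,A$.*

*Proof.* The identity $\Delta\log k_i'=4\pi D_i'-2$ follows from $\Delta T=S-I$.

Let $q_i=k_ie^{(\mathsf C\hat u)_i}$, which is bounded by Lemma 1. Applying $T$ to (2) gives
$$S\log q_i=\log q_i+4\pi TD_i+O(1).$$
Since $TD_i'\ge0$, Jensen's inequality yields
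$$k_i'e^{(\mathsf C\hat u)_i}\le e^{O(1)}e^{S\log q_i}\le e^{O(1)}Sq_i.$$

Put $\tilde u_i=\hat u_i+Tq_i-B\nu_i$, with $B$ constant. Then $\Delta\tilde u_i=Sq_i$. The functions $Tq_i$ are bounded, so
$$k_i'e^{(\mathsf C\tilde u)_i}\le e^{O(1)-2B}Sq_i.$$
For a suitable $B=O(1)$, the tuple $\tilde u$ is a subsolution. Apply Lemma 1. ∎

For a discrete set $Y$, write $\delta_Y=\sum_{y\in Y}\delta_y$.

**Lemma 4.** *If $Z$ satisfies (U), it has a partition $Z=\bigsqcup_{t\in\mathbb Z/r}Z^t$ such that each $\delta_{Z^t}-\frac1r\delta_Z$ is $A$-small, with $A=A(r,\rho,M)$.*

*Proof.* It suffices to find, for each integer $p\ge2$, a subset $Z'$ such that $\delta_{Z'}-\frac1p\delta_Z$ is $O(1)$-small. Indeed, (U) passes to subsets, so we can remove such subsets successively with $p=r,r-1,\dots,2$. All constants below depend only on $p,\rho,M$.

**Step 1: a local estimate.** We claim that for $x\in Z$, every finite set $Y\subset B(x,\rho)$ has a subset $Y'$ with
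$$\big|S\big(\delta_{Y'}-\tfrac1p\delta_Y\big)\big|\le C_0,\tag{5}$$
where $C_0$ does not depend on the size of $Y$.

Identify $B(x,10\rho)$ with a ball centered at $0\in\mathbb D$. Order $Y$ along a Hilbert curve filling a square that contains this ball. Divide $Y$ into consecutive groups $Y_l$ of $p$ points, leaving fewer than $p$ points over. The Hilbert curve is $\frac12$-Hölder, so $\sum_l(\operatorname{diam}Y_l)^2=O(1)$.

Choose $y_l\in Y_l$ uniformly and independently. The functions $F_l=S(\delta_{y_l}-\frac1p\delta_{Y_l})$ have expectation zero and are supported in $B(x,2\rho)$. Their $H^2$ Sobolev norms are $O(\operatorname{diam}Y_l)$. Hence
$$\mathbb E\Big\|\sum F_l\Big\|_{H^2}^2=\sum\mathbb E\|F_l\|_{H^2}^2=O(1).$$
The embedding $H^2\subset L^\infty$ gives (5) for some choice $Y'=\{y_l\}$.

**Step 2: two choices in each cell.** Take a maximal $\rho$-separated subset $\{x_j\}$ of $Z$. Partition $Z$ into finite sets $Z_j$ with $x_j\in Z_j\subset B(x_j,\rho)$. The balls $B(x_j,5\rho)$ have bounded overlap.

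Let $S',T'$ be defined like $S,T$, using a density supported in radius $4\rho$ and positive on the closed ball of radius $3\rho$. There is $c_0>0$ with $S'\delta_a\ge c_0$ on $B(x_j,2\rho)$ for all $a\in Z_j$.

Fix a positive integer $L\ge pC_0/c_0$. Choose $R_j\subset Z_j$ with $\min(L,|Z_j|)$ elements. Apply Step 1 to $Y_j=Z_j\setminus R_j$ to get $Y_j'$, and put
$$\eta_j=S\big(\delta_{Y_j'}-\tfrac1p\delta_{Y_j}\big),\qquad\tau_j=S'\delta_{R_j},$$
$$\xi_j^+=\eta_j+\big(1-\tfrac1p\big)\tau_j,\qquad \xi_j^-=\eta_j-\tfrac1p\tau_j.$$
These functions are uniformly bounded and supported in $B(x_j,5\rho)$. Either $\eta_j=0$ or $|R_j|=L$. In both cases
$$\xi_j^+\ge0\ge\xi_j^-.$$

Given signs $s_j$, let $Z'$ be the union of all the $Y_j'$ and of those $R_j$ with $s_j=+$. We have $(S-S')\delta_a=\Delta(T-T')\delta_a$. The function $(T-T')\delta_a$ is bounded, since the logarithmic singularities cancel, and it is supported within distance $4\rho$ of $a$. Therefore
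$$S\big(\delta_{Z'}-\tfrac1p\delta_Z\big)-\sum_j\xi_j^{s_j}$$
is the Laplacian of an $O(1)$ function. It remains to choose the signs so that $\sum\xi_j^{s_j}$ is also the Laplacian of an $O(1)$ function.

**Step 3: minimizing energy.** First keep only finitely many indices $j$. Choose their signs to minimize
$$I(\xi)=\iint\Gamma(x,y)\,\xi(x)\,\xi(y),\qquad\xi=\sum\xi_j^{s_j}.$$
Let $v=\Gamma\xi$ be the Green potential. Then $\Delta v=-\xi=O(1)$.

Suppose $V=\sup v>0$. By the maximum principle for Green potentials, $V$ is attained on the support of $\xi_j^+$ for some $j$ with $s_j=+$. Here we use that the terms with $s_j=-$ are nonpositive. Changing the sign $s_j$ cannot lower the energy, so
$$0\le I(\xi-\tau_j)-I(\xi)=-2\int v\tau_j+I(\tau_j).$$
By (U), $I(\tau_j)=O(1)$. Also $\tau_j\ge0$ and $\int\tau_j\ge1$. Hence $v\le O(1)$ at some point of $B(x_j,5\rho)$.

On the other hand, $V-v$ is nonnegative, has bounded Laplacian, and vanishes at a point of $B(x_j,5\rho)$. Harnack's inequality on $B(x_j,10\rho)$ gives $V-v=O(1)$ throughout $B(x_j,5\rho)$. Thus $V=O(1)$. The symmetric argument bounds $\inf v$.

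Finally, let the finite index sets exhaust all indices. Along a subsequence each sign is eventually constant, and the uniformly bounded potentials converge locally uniformly. The limit has the required property. ∎

## 5. Local degenerations

Let $0\to P'\to P\to P''\to0$ be an exact sequence of germs of Higgs bundles at a point. Suppose it splits, as a sequence of Higgs bundles, on a punctured neighborhood. We then write $P\rightsquigarrow P'\oplus P''$, and we use the same symbol for a finite succession of such steps. The relation is preserved by adding a direct summand. A degeneration of chains is *graded* if all the sequences and splittings respect the grading.

**Lemma 5.** *Suppose $X$ has a Green function. Let $(P_0,h_0)$ be a harmonic bundle on $X$ and let $Z$ be closed and discrete. For each $a\in Z$, let $P_a$ be a germ with $P_a\rightsquigarrow(P_0)_a$. Let $\varepsilon>0$.*

*Then there is a Higgs bundle $P$ that has the germs $P_a$ and is isomorphic to $P_0$ off $Z$. It carries a smooth metric $h_1$ and a harmonic metric $h$ with*
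$$e^{-\varepsilon}h_1\le h\le e^\varepsilon h_1.$$
*If $P_0$ is a chain of type $(m^r)$, $h_0$ is a Hodge metric and the degenerations are graded, then we can arrange that $P$ is a chain, $h$ is a Hodge metric, and $q_i(h_1)=q_i(h_0)$.*

*Proof.* Choose a locally finite family of disjoint, relatively compact discs $B_a$ on which the degenerations are defined.

Consider one step on $B_a$, and let $h'$ be any smooth metric on $P'\oplus P''$. Put
$$N_t=\begin{pmatrix}N'&tR\\0&N''\end{pmatrix},$$
where $N_1\,dz$ is the Higgs field of the extension. For $t\neq0$, $N_t$ is conjugate to $N_1$. The splitting gives a holomorphic $W$ on $B_a\setminus\{a\}$ with $R=WN''-N'W$. Thus
$$N_t=\phi_tN_0\phi_t^{-1},\qquad \phi_t=\begin{pmatrix}1&tW\\0&1\end{pmatrix}.$$

Let $\chi$ be a smooth function equal to $0$ near $a$ and to $1$ outside a compact subset of $B_a$. Let $h_t'$ be the push-forward of $h'$ by
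$$\begin{pmatrix}1&t\chi W\\0&1\end{pmatrix}.$$
Outside the compact set, $\phi_t$ is an isometric isomorphism from $(N_0,h')$ to $(N_t,h_t')$. We may therefore glue in $(N_t,h_t')$. On the compact set, $(N_t,h_t')\to(N_0,h')$ smoothly as $t\to0$. So the gluing increases $|\mathcal K|$ by as little as we wish, and only within $B_a$. In the graded case it preserves the orthogonality of the grading. It also preserves the $q_i$, because the matrices above are block triangular and the change of metric is unipotent.

Undo all steps at all points in this way. For any prescribed $\varepsilon_a>0$, we obtain $(P,h_1)$ with $|\mathcal K(h_1)|\le\sum\varepsilon_a1_{B_a}$. Each potential $\Gamma1_{B_a}$ is bounded. Hence, given $\delta>0$, we can arrange $\Gamma|\mathcal K(h_1)|\le\delta$.

On each domain of a smooth exhaustion, let $h_1s$ be the harmonic metric with boundary value $h_1$. Let $n$ be the rank. By (F2) and the maximum principle,
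$$\operatorname{tr}s\le ne^\delta,\qquad\operatorname{tr}s^{-1}\le ne^\delta.$$
So $\operatorname{tr}(s+s^{-1}-2I)\le2n(e^\delta-1)$. For small $\delta$, all eigenvalues of $s$ lie in $[e^{-\varepsilon},e^\varepsilon]$. Now (F3) gives $h$.

In the graded case, let $|\zeta|=1$. The automorphism acting by $\zeta^i$ on the $i$-th summand preserves $h_1$ and multiplies $\theta$ by a unit scalar. It therefore preserves each Dirichlet solution, by uniqueness in (F1). These solutions and their limit are thus Hodge metrics. ∎

**Lemma 6.** *Every germ of a chain of type $(m^r)$ has a graded degeneration to a sum of $r$ line chains whose vanishing orders $d_i^s$ satisfy*
$$\sum_sd_i^s=\operatorname{ord}\det\gamma_i,\qquad|d_i^s-d_i^{s'}|\le1.$$

*Proof.* Let $\mathbb K$ be the field of meromorphic germs. The maps $\gamma_i/dz$ identify the chain with a sequence of $\mathcal O$-lattices $\Lambda_1\subset\dots\subset\Lambda_m$ in $\mathbb K^r$. A line $\ell\subset\mathbb K^r$ defines a subchain $(\Lambda_i\cap\ell)$ with free quotients. A complement to $\ell$ splits it off on a punctured neighborhood. By induction, the germ degenerates to a sum of line chains. Each step preserves $\operatorname{ord}\det\gamma_i$.

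For integers $x_1\le\dots\le x_m$, let $L(x)$ be the line chain with lattices $z^{-x_i}\mathcal O$. Its vanishing orders are $x_{i+1}-x_i$. Adding a constant to $x$ does not change its isomorphism class.

Intersecting $L(x)\oplus L(y)$ with the line spanned by $(1,1)$ gives $L(\min(x,y))$. The quotient, computed by $(\alpha,\beta)\mapsto\alpha-\beta$, is $L(\max(x,y))$. Hence
$$L(x)\oplus L(y)\rightsquigarrow L(\min(x,y))\oplus L(\max(x,y)).\tag{6}$$

Suppose two entries of $x-y$ differ by at least $2$. Add an integer constant to $y$ so that $x-y$ has both a positive and a negative entry. The move (6) preserves the sum of the two vectors and, up to sign, replaces their difference by its entrywise absolute value. By the parallelogram identity, it strictly decreases the nonnegative integer
$$\sum_s\sum_{i<j}(x_j^s-x_i^s)^2$$
attached to $\bigoplus_sL(x^s)$. After finitely many moves, any two entries of any $x^s-x^{s'}$ differ by at most $1$. This gives $|d_i^s-d_i^{s'}|\le1$. ∎

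**Lemma 7.** *Let $P,P'$ be chains of type $(m^r)$ on $X$ whose maps are invertible off a closed discrete set $Z$. If their germs are isomorphic at each point of $Z$, then $P\cong P'$.*

*Proof.* Trivialize all bundles and put $\Pi_i=\gamma_{i-1}\cdots\gamma_1$, and likewise $\Pi_i'$. A holomorphic map $\Phi:X\to GL_r(\mathbb C)$ defines an isomorphism $(\Pi_i'\Phi\Pi_i^{-1})_i$ off $Z$. It extends to an isomorphism at $a$ if $\Phi$ agrees to sufficiently high order with the first component $\phi_a$ of a local isomorphism.

Since $Z$ is countable, there is $J\in GL_r(\mathbb C)$ such that all leading principal minors of all $J\phi_a(a)$ are nonzero. Gaussian elimination gives $J\phi_a=L_ae^{H_a}U_a$ as germs. Here $L_a$ and $U_a$ are lower and upper unitriangular, and $H_a$ is diagonal. Interpolate the required jets of their entries by global holomorphic functions, and take $\Phi=J^{-1}Le^HU$. ∎

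## 6. The existence theorems

### Proof of Theorem A

By Lemmas 2(i) and 1, each of (a) and (b) implies (d), and every harmonic metric satisfies $u(h)\le\hat u$. Clearly (c) implies (b).

Assume (d). It suffices to construct a Hodge metric $h_*$ on $\operatorname{Gr}E$ with
$$u(h_*)\ge\hat u-O(1),\tag{7}$$
where the constant depends only on $m,r,\rho,M$. Multiplying $h_*$ by the exponential of a harmonic function then gives any flat determinant without changing $u(h_*)$, and (1) follows. If $r=1$, Lemma 2(ii) gives $u(h_*)=\hat u$. So assume (U).

**Distributing the local summands.** For each $a\in Z$, Lemma 6 gives orders $d_i^s(a)$, which we index by $s\in\mathbb Z/r$. Let $D_i(a)$ be the coefficient of $a$ in $D_i$, and put
$$b_i^s(a)=d_i^s(a)-D_i(a).$$
Then $\sum_sb_i^s(a)=0$ and $b_i^s(a)\in\frac1r\mathbb Z\cap[-1,1]$. The number of possible matrices $b$ is therefore bounded in terms of $m$ and $r$.

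Apply Lemma 4 to each set $Z_b=\{a:b(a)=b\}$, obtaining parts $Z_b^t$. Put $t(a)=t$ for $a\in Z_b^t$, and define effective integral divisors
$$D_i^s=\sum_{a\in Z}d_i^{\,s+t(a)}(a)\,\delta_a.$$
Then $\sum_sD_i^s=rD_i$, and
$$D_i^s-D_i=\sum_b\sum_tb_i^{s+t}\Big(\delta_{Z_b^t}-\tfrac1r\delta_{Z_b}\Big).$$
Hence $S(D_i^s-D_i)=\Delta v_i^s$ with $v_i^s=O(1)$. The mean $\frac1r\sum_sv_i^s$ is bounded and harmonic. After subtracting it, we may assume $\sum_sv_i^s=0$.

**Solving for the line chains.** Lemma 3 gives weights $k^s$ for $D^s$ and solutions $u^s\ge\hat u-O(1)$. By (4), $\prod_sk_i^s=k_i^{\,r}$. Let $(P_0,h_0)$ be the orthogonal sum of the $r$ line chains provided by Lemma 2(ii). Then
$$q_i(h_0)=k_ie^{(\mathsf C\bar u)_i},\qquad\bar u=\tfrac1r\sum_su^s\ge\hat u-O(1).$$

**Recovering the given chain.** By construction, $(\operatorname{Gr}E)_a\rightsquigarrow(P_0)_a$ for every $a\in Z$. Lemma 5 with $\varepsilon=1$ gives a chain $P$, a metric $h_1$ and a Hodge metric $h_*$. By Lemma 7, $P\cong\operatorname{Gr}E$. Transport both metrics to $\operatorname{Gr}E$. Since $q_i(h_1)=q_i(h_0)$, equation (3) gives $u(h_1)=\bar u$. Hence $u(h_*)=\bar u+O(1)$, which proves (7). ∎

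### Square-zero Higgs fields

Suppose $\theta^2=0$ on $\mathbb D$ and $\theta$ has generic rank $r$. Let $F=\ker\theta$, and let $I\subset F$ be the saturation of the image of $\theta/\omega$. Splitting the flag $I\subset F\subset E$ gives
$$E\cong\operatorname{Gr}E\cong P\oplus(F/I,0),\qquad P=\big(\gamma:E/F\to I\otimes K_X\big),$$
where $P$ has type $(2^r)$. Put $D=\frac1r\operatorname{div}\det\gamma$.

Given a harmonic metric $h$ on $E$, let
$$u=\tfrac1{2r}\big(\log\det h|_I-\log\det h_{E/F}\big).$$
Applying (F5) to $I$ and $F$ gives
$$\Delta u\ge\tfrac1r|\gamma|^2\ge|\det\gamma|^{2/r}=ke^{2u},$$
where $k$ is a weight for $D$. So $D$ is admissible. Conversely, if $D$ is admissible, Theorem A gives a Hodge metric on $P$. Adding a flat metric on $F/I$ gives a Hodge metric on $\operatorname{Gr}E\cong E$.

Together with Theorem A, this proves **(2) $\Rightarrow$ (1) in Theorem B**.

### Proof of Corollary C

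The common zero divisor of the minors is $rD$. We have just shown that a harmonic metric exists exactly when $D$ is admissible.

Suppose $D$ is admissible. The proof of Theorem A writes $rD=\sum_sD^s$ with each $D^s$ integral and admissible. Kraus's theorem ([Kr, Theorem 1.3]; see [DL, §6]) says that, for $m=2$, the admissible integral divisors on $\mathbb D$ are exactly the zero divisors of functions in $A_1^2$. Choose such a function for each $D^s$. Their product has divisor $rD$, and it lies in $A_1^{2/r}$ by Hölder's inequality.

Conversely, let $F\in A_1^{2/r}$ have divisor $rD$. Then $k=(1-|z|^2)^2|F|^{2/r}$ is a weight for $D$, and its Green potential $\Gamma k$ is finite and continuous. The function $u=-\Gamma k\le0$ satisfies $\Delta u=k\ge ke^{2u}$. By Lemma 1, $D$ is admissible. ∎

## 7. Counterexamples

Let $\mathbb D\to\Sigma$ be the universal cover of a compact hyperbolic surface. The pullback of an effective real divisor on $\Sigma$ is called *periodic*. Its *density* is its degree on $\Sigma$ divided by $\deg K_\Sigma$.

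**Lemma 8.** (i) *Periodic divisors $D_i$ of densities $d_i$ form an admissible tuple if $(\mathsf C^{-1}d)_i<\nu_i/2$ for all $i$. This holds in particular if all $d_i<1$.*

(ii) *Let $D$ be periodic of density $d$. If $\psi\in L^1_{\rm loc}(\mathbb D)$ is bounded above and $\Delta\psi\ge4\pi D-2b$ for a constant $b$, then $d\le b$.*

*Proof.* For a periodic $D$ of density $d$, we can solve $\Delta\eta=4\pi D-2d$ on $\Sigma$, since the right side has integral zero. The function $\eta$ is bounded above, and it is bounded outside any neighborhood of the divisor. Lift it to $\mathbb D$.

(i) Take $k_i=\exp(\eta_i-2(1-d_i)\varphi)$, and put $\epsilon=\nu-2\mathsf C^{-1}d$, which has positive entries. For $u_i=\epsilon_i\varphi-A\nu_i$ we have $\Delta u_i=\epsilon_i$ and $k_ie^{(\mathsf Cu)_i}=e^{\eta_i-2A}$. So $u$ is a subsolution for large $A$.

(ii) Suppose $d>b$. Then $\Delta(\psi-\eta)\ge2(d-b)>0$. The function $\psi-\eta$ is bounded above outside small disjoint discs around the divisor, hence everywhere by the maximum principle. Since $\Delta\log(1-|z|^2)=-1$, the function
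$$\psi-\eta+2(d-b)\log(1-|z|^2)$$
is subharmonic. It tends to $-\infty$ at $\partial\mathbb D$, which is impossible. ∎

### Proof of (1) $\Rightarrow$ (2) in Theorem B

Suppose $\lambda$ has exactly $p$ parts equal to $m\ge3$, and some part $\ell<m$. Put $\tau=\frac1{4(m-1)}$. Choose $\Sigma$ with $\deg K_\Sigma$ divisible by $4p(m-1)$. Choose disjoint reduced periodic divisors $Z_1,Z_2,Z_3$ of densities
$$\frac{m-1}2+\tau,\qquad\frac12,\qquad\frac m2-\frac\tau p.$$

**A split harmonic bundle.** Let $P_0$ be the sum of the following line chains, whose lengths are the parts of $\lambda$:

- one of length $m$ with divisors $(Z_1,Z_2,0,\dots,0)$;
- $p-1$ of length $m$ with divisors $(Z_3,0,\dots,0)$;
- one of length $\ell$ with divisors $(0,\dots,0,Z_2)$, with no divisor if $\ell=1$;
- the remaining ones with all divisors zero.

Each satisfies Lemma 8(i). For the first chain,
$$(\mathsf C^{-1}d)_1=\frac{m^2-m-\frac12}{2m}<\frac{\nu_1}2,$$
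and for $i\ge2$,
$$(\mathsf C^{-1}d)_i=\frac{m-i}m\Big(\frac{m+1}2+\tau\Big)<m-i\le\frac{\nu_i}2.$$
For the second kind, $(\mathsf C^{-1}d)_i<(m-i)/2$. The others have all densities below $1$. Thus $P_0$ has a harmonic metric.

**Changing the germs on $Z_2$.** At a point of $Z_2$, take standard frames $e_i$ of the first chain and $f_i$ of the distinguished chain of length $\ell$. Write $\theta=N\,dz$. Each frame vector is sent to the next, except that $Ne_2=ze_3$, $Nf_{\ell-1}=zf_\ell$ and $Ne_m=Nf_\ell=0$. Define a new germ by changing two of these rules to
$$Nf_{\ell-1}=zf_\ell+e_2,\qquad Nf_\ell=-e_3,$$
omitting the first if $\ell=1$.

The new germ is an extension of the short chain by the long one. Replacing $f_\ell$ by $f_\ell+e_2/z$ splits it on the punctured disc. Lemma 5 therefore gives a Higgs bundle $E$ of type $\lambda$ that has a harmonic metric, has these germs on $Z_2$, and agrees with $P_0$ elsewhere.

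In the new germ, $e_1$ projects to a member of a local frame of $E_1$. We also have
$$f_\ell\in\ker N^{m-1},\qquad e_2+zf_\ell\in\ker N\subset\ker N^{m-2}.$$
Hence $\gamma_1[e_1]=-z[f_\ell]\,dz$ vanishes at the point. It follows that $\Lambda^p\gamma_1$ vanishes along $Z_1+Z_2+(p-1)Z_3$. Call this divisor $pW$. Then $W$ has density
$$\frac m2+\frac{\tau}{p^2}>\frac m2.$$

**The graded bundle has no Hodge metric.** Suppose $h$ is one. Let $A_i\subset E_i$ be the rank $p$ subbundle obtained by saturating the image of $E_1$. Put
$$w_i=\tfrac1p\log\det h|_{A_i},\qquad q_i=|\det(\gamma_i|_{A_i})|_h^{2/p},\qquad\psi=\frac1{m-1}\sum_{i=1}^{m-1}(m-i)\log q_i.$$
By (F4), $\psi$ is bounded above.

The function
$$\sum_i(m-i)(w_{i+1}-w_i)=\sum_{i\ge2}w_i-(m-1)w_1$$
is subharmonic. This follows from the orthogonality of the grading and (F5), applied to the invariant subbundles $\bigoplus_{i\ge2}A_i$ and $\bigoplus_{i\ge2}E_i$. Therefore $\Delta\psi\ge4\pi W-m$. This contradicts Lemma 8(ii), and Theorem B is proved. ∎

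### Proof of Proposition D(1)

Take $\gamma_1=\operatorname{diag}(z^r,1,\dots,1)\,dz$ and $\gamma_i=I\,dz$ for $i\ge2$. Then $D=(\delta_0,0,\dots,0)$. The zero tuple is admissible by Lemma 8(i). Multiplying $k_1$ by $|z|^2\le1$ preserves subsolutions, so $D$ is admissible.

Let $L$ be the line chain with divisors $D$, equipped with the Hodge metric coming from $\hat u$. By Lemma 6, the germ of our chain at $0$ degenerates to that of $L^{\oplus r}$. Lemmas 5 and 7 give Hodge metrics $h$ on our chain with $u(h)$ uniformly as close to $\hat u$ as we wish. They can be rescaled to have any flat determinant.

A harmonic $h_*$ satisfying (1) with $c=1$ would therefore have $u(h_*)=\hat u$. The proof of Lemma 2(i) would then give
$$\tfrac1r|\gamma_1|_{h_*}^2\le\Delta\hat u_1=|\det\gamma_1|_{h_*}^{2/r}.$$
At $z=0$ the left side is positive, since $r\ge2$, and the right side is zero. ∎

### Proof of Proposition D(2)

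Let $Z$ be a reduced periodic divisor of density $\frac34$ with $0\notin Z$. Let $\mathcal H_n$ be the class of nilpotent rank three harmonic bundles on $\mathbb D$ such that $|\theta^2|(0)\ge1/n$ and $\theta^2$ vanishes to order at least two on $Z$. For $a\in Z$, let $J_a$ be the norm of the second-order Taylor coefficient of $\theta^2$ at $a$.

The class $\mathcal H_n$ is sequentially compact, up to isomorphism, for smooth convergence on compact sets. To see this, take a frame that is flat for $\nabla_h+\theta+\theta^{*h}$ and unitary at $0$. In this frame, $h$ is a based harmonic map to $GL_3(\mathbb C)/U(3)$, and it determines $\bar\partial_E$ and $\theta$. Its gradient is uniformly bounded by (F4), so elliptic estimates give compactness.

No member of $\mathcal H_n$ has $J_a=0$ for all $a$ outside a finite set $F\subset Z$. Indeed, $\operatorname{div}\theta^2=D_1+D_2$, and $q_1q_2=k_1k_2e^{u_1+u_2}$ with $u_1,u_2$ subharmonic. For such a member, the function
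$$\psi=\log(q_1q_2)-4\pi\sum_{a\in F}\Gamma(a,\cdot)$$
would be bounded above and would satisfy $\Delta\psi\ge4\pi(3Z)-4$. Since $\frac94>2$, this contradicts Lemma 8(ii).

By compactness, we can therefore choose inductively disjoint finite sets $F_n\subset Z$ and numbers $\varepsilon_n>0$ such that
$$\max_{a\in F_n}J_a>\varepsilon_n\quad\text{for every member of }\mathcal H_n.\tag{8}$$

Let $f$ be holomorphic with divisor $Z$. For a holomorphic function $A$, consider
$$\theta=\begin{pmatrix}0&0&0\\f&0&0\\A&f&0\end{pmatrix}dz.$$
Its graded bundle has divisors $(Z,Z)$, so it has a Hodge metric by Lemmas 8(i) and 2(ii).

Let $e_{31}$ be the matrix unit. We have $\theta^2=f^2e_{31}\,dz^2$, and $\theta(a)=A(a)e_{31}\,dz$ for $a\in Z$. By (F4), any harmonic metric satisfies $|A(a)|\,J_a\le c_a$, where $c_a$ is independent of the metric and of $A$. Choose $A$ with $|A(a)|>c_a/\varepsilon_n$ for all $n$ and all $a\in F_n$. Since $\theta^2(0)\ne0$, a harmonic metric would give a member of some $\mathcal H_n$ violating (8). So no harmonic metric exists. ∎
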